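\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}

\title{$2$-coloring $3$-uniform hypergraphs without linear cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM} proved that a $3$-uniform hypergraph containing neither a linear cycle nor $K_5^3$ is $2$-colorable. This settled a problem of Gy\'arf\'as, Gy\H{o}ri and Simonovits \cite{GGS}.

In this paper, we give a short, self-contained proof of their theorem, based on a single extremal choice of a linear path. The proof also works for coloring from lists of size two, and its main lemma quickly implies the bounds of Gy\'arf\'as, Gy\H{o}ri and Simonovits on the independence number and the strong degree.
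\end{abstract}

\section{Introduction}

All hypergraphs in this paper are finite. In a $3$-uniform hypergraph $H$ every hyperedge has three vertices, and we write $abc\in E(H)$ when $\{a,b,c\}$ is a hyperedge. A vertex coloring is \emph{proper} if no hyperedge is monochromatic, and $H$ is \emph{$k$-colorable} if it has a proper coloring with $k$ colors. The hypergraph formed by all ten triples of a five-element set is denoted by $K_5^3$.

\begin{definition}
A \emph{linear path} of length $k\ge1$ is a sequence of hyperedges $e_1,\ldots,e_k$ in which consecutive hyperedges share exactly one vertex and all other pairs are disjoint.

A \emph{linear cycle} is a cyclic sequence of $k\ge3$ hyperedges in which consecutive hyperedges share exactly one vertex, these $k$ shared vertices are distinct, and all other pairs are disjoint.
\end{definition}

The independence number $\alpha(H)$ is the largest size of a vertex set that contains no hyperedge. The \emph{strong degree} of a vertex $v$ is the largest number of hyperedges through $v$ that are pairwise disjoint apart from $v$. Gy\'arf\'as, Gy\H{o}ri and Simonovits bounded both parameters.

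\begin{thm}[Gy\'arf\'as, Gy\H{o}ri, Simonovits \cite{GGS}]
\label{ggs}
Every linear-cycle-free $3$-uniform hypergraph $H$ on $n\ge 1$ vertices satisfies $\alpha(H)\ge \frac{2n}{5}$ and has a vertex of strong degree at most $2$.
\end{thm}

The first bound is attained by $K_5^3$, which is not $2$-colorable. They asked whether it is the only obstruction to $2$-colorability in this class. The answer is the main theorem of \cite{EGM}.

\begin{thm}[Ergemlidze, Gy\H{o}ri, Methuku \cite{EGM}]
\label{2coloring}
Every $3$-uniform hypergraph with no linear cycle and no copy of $K_5^3$ is $2$-colorable.
\end{thm}

In particular, such a hypergraph on $n$ vertices has an independent set of size $\lceil n/2\rceil$, and a construction in \cite{EGM} shows that this is best possible. (That paper also contains a separate result on the minimum degree, which we do not treat.)

The proof in \cite{EGM}, the only one we are aware of, builds the coloring. It partitions the vertices into maximal linear trees, splits each tree at certain five-vertex blocks, colors the pieces through an auxiliary graph constructed in four steps, and then combines the colorings.

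Our purpose is to give a simpler proof, which needs neither the decomposition nor the auxiliary graph. Colors appear only in one standard observation: in a minimal hypergraph that is not $2$-colorable, each vertex of each hyperedge $e$ is the intersection of $e$ with another hyperedge. This is a form of the classical fact that a hypergraph with no two hyperedges meeting in exactly one vertex is $2$-colorable (see Lov\'asz \cite[Problem 13.33]{L}). We show that, in the absence of linear cycles, this intersection property alone forces a $K_5^3$, which is found at the end of a suitably chosen linear path.

Section \ref{definitions} defines the paths we use. In Section \ref{proof} we derive Theorem \ref{2coloring} from our main lemma, Lemma \ref{main}, whose proof is in Section \ref{mainproof}. Section \ref{remarks} gives further consequences, including Theorem \ref{ggs}, and a question.

\section{Definitions}
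\label{definitions}

\begin{definition}[touching, tip, extension]
A hyperedge $f$ \emph{touches} a hyperedge $e$ \emph{at} $x$ if $e\cap f=\{x\}$.

A \emph{tip} of a linear path $P$ is a vertex of its last hyperedge that lies in no other hyperedge of $P$. An \emph{extension} of $P$ is a linear path having $P$ as an initial segment; this includes $P$ itself. We write $Pf$ for the sequence $P$ followed by $f$.
\end{definition}

\begin{definition}[return, safe path]
Let $P=e_1,\ldots,e_k$ be a linear path in $H$. For $i<k$, we say that $P$ \emph{returns to} $e_i$ if
\[
(e_i\setminus e_{i+1})\cup\{z\}\in E(H)\quad\text{for some tip $z$ of $P$.}
\]
We call $P$ \emph{safe} if no extension of $P$ returns to any of $e_1,\ldots,e_{k-1}$.
\end{definition}

\begin{remark}
Extensions of a safe path are allowed to return to its last hyperedge. In particular, every path of length $1$ is safe.
\end{remark}

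\section{Proof of Theorem \ref{2coloring}: Finding $K_5^3$ at the end of a safe path}
\label{proof}

Throughout this section $H$ is $3$-uniform and has no linear cycle. We begin with two observations on linear paths. The first is a version for paths of the lemma on opposite pairs in \cite{GGS}.

\begin{claim}
\label{extend}
Let $P=e_1,\ldots,e_k$ be a linear path, and let $h$ touch $e_k$ at a tip $z$. Then either $Ph$ is a linear path, or $h=(e_i\setminus e_{i+1})\cup\{z\}$ for some $i<k$.
\end{claim}

\begin{proof}
If $Ph$ is not a linear path, take the largest $i<k$ such that $h$ meets $e_i$. The common vertex of $e_i$ and $e_{i+1}$ is not in $h$, because $h\cap e_{i+1}\subseteq\{z\}$ and $z\notin e_i$. Since $e_i,\ldots,e_k,h$ is not a linear cycle, $h$ contains both of the other vertices of $e_i$.
\end{proof}

The second reroutes a path through a hyperedge that shares two vertices with one of its members, as is done with the ``supporting'' hyperedges of \cite{EGM}.

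\begin{claim}
\label{shortcut}
Suppose that a linear path $e_1,\ldots,e_k$ returns to $e_i$, and let $e_i\cap e_{i+1}=\{x\}$. If $sxw\in E(H)$ with $s\in e_i$ and $w\notin e_i$, then $w\in e_{i+1}$. Moreover, $w\notin e_{i+2}$ if $k\ge i+2$.
\end{claim}

\begin{proof}
Put $g=sxw$, and let $h=(e_i\setminus e_{i+1})\cup\{z\}\in E(H)$, where $z$ is a tip. Note that $g\cap h=\{s\}$ unless $w=z$. If the conclusion fails, one of the following holds.
\begin{itemize}
\item None of $e_{i+1},\ldots,e_k$ contains $w$. Then $g,e_{i+1},\ldots,e_k,h$ is a linear cycle.
\item The first of them to contain $w$ is $e_j$, where $j\ge i+2$. Then $g,e_{i+1},\ldots,e_j$ is a linear cycle.
\item $w\in e_{i+1}\cap e_{i+2}$. Then $w$ is not a tip, and $g,e_{i+2},\ldots,e_k,h$ is a linear cycle.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Main Lemma]
\label{main}
Suppose that $E(H)\ne\emptyset$ and that every hyperedge of $H$ is touched at each of its three vertices. Then $H$ contains a copy of $K_5^3$, four of whose vertices lie in no hyperedge outside this copy.
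\end{lemma}

Let us first see that the theorem follows.

\begin{proof}[Proof of Theorem \ref{2coloring}]
Suppose that $H$ is not $2$-colorable. By deleting hyperedges, we may assume that $H-e$ is $2$-colorable for every $e\in E(H)$. Let $v\in e\in E(H)$, and color $H-e$ properly with red and blue. Then $e$ is monochromatic, say red. Recolor $v$ blue. Some hyperedge is now monochromatic. It must contain $v$, so it is blue, and therefore it touches $e$ at $v$. Hence Lemma \ref{main} applies, and $H$ contains $K_5^3$.
\end{proof}

\subsection{Proof of Lemma \ref{main} (Main Lemma)}
\label{mainproof}

Let $P$ be a longest safe path. Write its last hyperedge as $e=vxy$, where $x$ and $y$ are tips. The next two claims come from trying to extend $P$ by one and by two hyperedges. By symmetry, both also hold with $x$ and $y$ exchanged.

\begin{claim}
\label{onestep}
Let $f$ touch $e$ at $x$. Then
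\begin{enumerate}
\item[(a)] $vya\in E(H)$ for some vertex $a\notin e$;
\item[(b)] $f$ contains every vertex $w\notin e$ such that $vxw\in E(H)$ or $xyw\in E(H)$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $P$ is safe, Claim \ref{extend} shows that $Pf$ is a linear path. It is longer than $P$, so it is not safe: one of its extensions returns to a hyperedge of $P$. As $P$ is safe, that hyperedge is $e$. This gives (a), and Claim \ref{shortcut} gives (b).
\end{proof}

\begin{claim}
\label{twosteps}
Let $f=xbc$ touch $e$ at $x$, and let $z\in\{b,c\}$. If $vxz\in E(H)$ or $ybc\in E(H)$, then $vyz\in E(H)$, and no other hyperedge touches $f$ at $z$.
\end{claim}

\begin{proof}
Some hyperedge touches $f$ at $z$, so it suffices to show that every such hyperedge $h$ equals $vyz$. Suppose $h\ne vyz$. Since $P$ is safe, Claim \ref{extend} applied to the linear path $Pf$ shows that $Pfh$ is a linear path. This path is not safe while $P$ is, so some extension $Q$ of $Pfh$ returns to $e$ or to $f$.

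If $Q$ returns to $f$, then Claim \ref{shortcut}, applied to the hyperedge $vxz$ or $ybc$, gives $v\in h$ or $y\in h$. But $h$ is disjoint from $e$.

So $Q$ returns to $e$. If $vxz\in E(H)$, the last part of Claim \ref{shortcut} gives $z\notin h$, which is false. If $ybc\in E(H)$, take a tip $a$ of $Q$ with $vya\in E(H)$; being a tip, $a\notin e\cup f$. However, $ybc$ touches $e$ at $y$, so Claim \ref{onestep}(b) gives $a\in\{b,c\}$, a contradiction.
\end{proof}

Now let $f$ and $f'$ touch $e$ at $x$ and at $y$, respectively. Claim \ref{onestep}(a) for $f'$ gives a hyperedge $vxb$ with $b\notin e$. By Claim \ref{onestep}(b) we have $b\in f$, say $f=xbc$. Claim \ref{twosteps} gives $vyb\in E(H)$, so $b\in f'$ by Claim \ref{onestep}(b). Then also $c\in f'$, since otherwise $e,f,f'$ is a linear cycle. Thus $f'=ybc$. Claim \ref{twosteps} now applies to both $f$ and $f'$, at both $b$ and $c$, and we have
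\begin{equation}
\label{seven}
vxy,\ xbc,\ ybc,\ vxb,\ vxc,\ vyb,\ vyc\in E(H).
\end{equation}

We check that every hyperedge $g\ne e$ meeting $\{x,y,b,c\}$ lies in $S=\{v,x,y,b,c\}$. Suppose first that $x\in g$. By Claim \ref{onestep}(b), if $|g\cap e|=2$ then the third vertex of $g$ is in $f$, and if $g$ touches $e$ then $g$ contains $b$ and $c$. Either way $g\subseteq S$. The case $y\in g$ is symmetric. If $x,y\notin g$, then $g$ does not touch $f$, by Claim \ref{twosteps}, so $g=bcw$ for some $w$. Here $w=v$, since otherwise $g,vxb,vyc$ is a linear cycle.

It follows that the hyperedge touching $vxb$ at $x$ is $xyc$, the one touching $vxc$ at $x$ is $xyb$, and the one touching $xyb$ at $b$ is $vbc$. Together with \eqref{seven}, these are all ten triples of $S$, and no other hyperedge contains $x$, $y$, $b$ or $c$. \qed

\section{Concluding Remarks}
\label{remarks}

Theorem \ref{2coloring} remains true if every vertex must take its color from its own list of two colors. In the proof, simply recolor $v$ with the other color on its list.

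Lemma \ref{main} also yields Theorem \ref{ggs}, which is trivial when $E(H)=\emptyset$. By the lemma, if $H$ is linear-cycle-free and $E(H)\ne\emptyset$, then $H$ has either
\begin{enumerate}
\item[(i)] a hyperedge $vxy$ such that every hyperedge through $v$ contains $x$ or $y$, or
\item[(ii)] a copy of $K_5^3$ with four vertices that lie in no other hyperedge.
\end{enumerate}
The vertex $v$ in (i) and the four vertices in (ii) have strong degree at most $2$.

For the independence number, we assign a $2$-element subset of $\{1,\ldots,5\}$ to every vertex so that the three sets on any hyperedge have no common element. We use induction on $|E(H)|$. In case (i), take an assignment for $H-vxy$. If the sets of $x$ and $y$ are disjoint, it works for $H$. Otherwise they cover at most three elements, and we replace the set of $v$ by two uncovered ones. In case (ii), delete the ten hyperedges of the copy and take an assignment for what remains. Permute the five elements so that the fifth vertex of the copy has $\{1,2\}$, and give the other four the sets $\{2,3\}$, $\{3,4\}$, $\{4,5\}$, $\{5,1\}$. This completes the induction. The vertices whose sets contain a given element form an independent set, and the sizes of these five independent sets add up to $2n$. Hence $\alpha(H)\ge\frac{2n}{5}$.

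Both \cite{GGS} and \cite{EGM} ask for extensions to $r$-uniform hypergraphs. The recoloring step works for every $r$, which suggests the following question. The complete hypergraph $K_{2r-1}^r$ is one example, since it has too few vertices to contain a linear cycle.

\begin{problem}
For $r\ge4$, which linear-cycle-free $r$-uniform hypergraphs have every hyperedge touched at each of its vertices?
\end{problem}

\end{document}
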